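# Global synchronization of delay-coupled logistic maps on arbitrary networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider fully chaotic logistic maps coupled with strength $\varepsilon$ through a mixture of present and one-step delayed states, the latter with weight $\beta$. Synchronization of this system at its fixed point has been studied by linearization and simulation. We prove that it is global. For $\beta\ge1/2$ and $\varepsilon\ge2/3$, every nonzero initial state of every connected network converges to the synchronized fixed point if and only if $\varepsilon\le3/4$ and $(1-\beta)\varepsilon\ge1/4$. In the interior of this region convergence is exponential, at a rate independent of the size and range of the network. We also obtain the synchronized period-2 orbit and its stability condition in closed form. Finally, we extend the convergence result to heterogeneous delays and switching links.

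## I. Introduction

Transmission delays can bring order to a network of chaotic maps. They may allow synchronization where instantaneous coupling does not [1], and stabilize a steady state that is unstable for an isolated unit [2].

Anteneodo, González-Avella and Vallejos [3] (see also [4]) examined these effects in a ring where both the weight of the delay and the range of the coupling are tunable. They derived the linear stability region of the synchronized fixed point. Their simulations of 201 maps showed that a moderate delay synchronizes random initial states even with nearest-neighbor coupling. Linear criteria are also available for general networks [5,6], but they do not determine basins of attraction. The distinction matters, because Ref. [3] also reports parameters at which the stable fixed point coexists with a period-3 attractor.

Known global results concern other settings. Lyapunov functions prove synchronization of small non-delayed lattices, such as a ring of five maps [7]. Global stability of a single delayed logistic equation has a computer-assisted proof [8]. For delayed networks of any size, global stability follows if a matrix of Lipschitz constants has spectral radius below one [9]. That test fails here, since the absolute derivatives in each equation add up to 2 at the fixed point itself.

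In this work we prove convergence from all nonzero initial states, for all sizes and topologies, in an explicit region that reaches two frontiers of linear stability. We use the storage-function method of dissipative systems [10], weighting the sites by the left eigenvector of the coupling matrix as in Ref. [11]. The new ingredient is a single-site inequality that pairs a cubic storage function with a convex function of power $3/2$. No step relies on simulation or computer verification.

## II. The Model

We take $f(x)=4x(1-x)$ and
$$
x^i_{t+1}=(1-\varepsilon)f(x^i_t)+\varepsilon\sum_{j=1}^N A_{ij}f(\hat x^j_t),\qquad
\hat x^j_t=\beta x^j_{t-1}+(1-\beta)x^j_t, \tag{1}
$$
with $\beta,\varepsilon\in[0,1]$ and initial state $(\mathbf x_{-1},\mathbf x_0)\in[0,1]^{2N}$.

A *network* is any irreducible nonnegative matrix $\mathbf A$ with unit row sums. It need not be symmetric. It has a positive left eigenvector $\pi=\pi\mathbf A$, normalized by $\sum_i\pi_i=1$. The rings of Ref. [3], where the coupling decays with distance as $r^{-\alpha}$, are networks with $\pi_i=1/N$ for every $\alpha\in[0,\infty]$.

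In the variable $y=4x-2$, Eq. (1) becomes
$$
y^i_{t+1}=2-(1-\varepsilon)(y^i_t)^2-\varepsilon(R^i_t)^2,\qquad
R^i_t=\Big[\sum_jA_{ij}(\hat y^j_t)^2\Big]^{1/2}. \tag{2}
$$
The fixed point $x=3/4$ is $y=1$, and we write $u=y-1$ for the deviation from it.

Each eigenvalue $\zeta$ of $\mathbf A$ gives two multipliers of this fixed point, the roots of [3]
$$
\lambda^2+2[1-\varepsilon+\varepsilon(1-\beta)\zeta]\lambda+2\beta\varepsilon\zeta=0. \tag{3}
$$
They lie inside the unit circle for all $\zeta\in[-1,1]$ exactly when
$$
1-\varepsilon>\tfrac14,\qquad(1-\beta)\varepsilon>\tfrac14,\qquad\beta\varepsilon>\tfrac14. \tag{4}
$$

## III. Results

Consider the closed region
$$
\tfrac23\le\varepsilon\le\tfrac34,\qquad \tfrac12\le\beta\le1-\frac1{4\varepsilon}. \tag{5}
$$

**Theorem.**

(i) *In region (5), on every network, the fixed point $x^i=3/4$ is Lyapunov stable and attracts every initial state except $\mathbf x_{-1}=\mathbf x_0=0$.*

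(ii) *In the interior of (5) there are constants $C$ and $\rho<1$, depending only on $(\beta,\varepsilon)$, such that initial values in $[\xi,1-\xi]$, with $\xi>0$, give*
$$
\sum_i\pi_i\left(x^i_t-\tfrac34\right)^2\le C\rho^{\,t-2\log_2(1/\xi)}. \tag{6}
$$

(iii) *If $\varepsilon>3/4$ or $(1-\beta)\varepsilon<1/4$, every even nearest-neighbor ring has an orbit that never synchronizes. On odd rings with sufficiently large $N$ and $\alpha$, the fixed point is then linearly unstable.*

Part (i) includes the two frontiers, where linearization is inconclusive.

Part (ii) bounds the synchronization time. Uniformly random initial values all lie in $[\delta/N,1-\delta/N]$ with probability at least $1-4\delta$. With that probability, every site of a ring reaches any fixed accuracy in $O(\log N)$ steps, whatever the value of $\alpha$.

We assume (5) throughout this section. Part (iii) is proved in Sec. IV.

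### A. Absorbing region

We first show that every nonzero orbit eventually obeys
$$
\hat x^i_t\le X:=\frac{3+\beta}4,\qquad x^i_t\ge x_*:=\varepsilon f(X). \tag{7}
$$

By Eq. (2), $\hat y_{t+1}\le(1-\beta)(2-y_t^2/4)+\beta y_t$ at each site. Since $\beta\ge1/2$, the right side increases for $y_t\le2$, so it is at most $1+\beta$. This gives the first bound for all $t\ge1$.

Next, some $\hat x^j_t$ lies in $(0,1)$: take $t=1$ if $\mathbf x_0\ne0$, and $t=0$ otherwise. If $A_{ij}>0$, then $x^i_{t+1}>0$, so $\hat x^i_{t+1}$ and $\hat x^i_{t+2}$ lie in $(0,1)$. A chain of $k$ links therefore passes this property to its last site at all times in $[t+k,t+2k]$. By irreducibility, the lengths of the chains from $j$ to any site contain an infinite arithmetic progression. Hence all coordinates are positive at all large times.

For $t\ge1$, let $\xi_t=\min_i\min(x^i_{t-1},x^i_t)$. Concavity of $f$ gives $x^i_{t+1}\ge\varepsilon\min\{f(\xi_t),f(X)\}$. If $f(\xi_t)<f(X)$, then $\xi_t<1-X\le1/8$, and so $\varepsilon f(\xi_t)\ge2\xi_t$. Thus
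$$
x^i_{t+1}\ge\min(2\xi_t,x_*),\qquad \xi_{t+2}\ge\min(2\xi_t,x_*). \tag{8}
$$
This proves (7). Under the hypothesis of (ii) we have $\xi_1\ge\xi$, so (7) holds from the time $t_0=1+2\lceil\log_2(1/\xi)\rceil$ onward.

### B. Reduction to a single site

Let $u=y-1$ and $v$ be consecutive deviations at one site, and set $\gamma=(1-\varepsilon)/\varepsilon$. The pair $(u,v)$ determines both the signal $R\ge0$ that the site received and the signal $\hat y$ that it sends next:
$$
R^2=1-\frac v\varepsilon+\gamma(1-y^2),\qquad \hat y=1+\beta u+(1-\beta)v. \tag{9}
$$
Since $\beta\le2/3$, the bounds (7) confine $(u,v)$ to the compact set
$$
\mathcal D=\{u_*\le u,v\le1,\ \ 0\le R^2\le\tfrac{25}9\},\qquad
u_*=-3+\varepsilon(1-\beta)(3+\beta)\ge-\tfrac{17}8.
$$

We measure signals with the convex function $\Phi(p)=\frac83p^{3/2}-4p+\frac43$, for which
$$
\Phi(R^2)=\tfrac43(R-1)^2(2R+1)\ge0. \tag{10}
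$$

**Proposition.** *There is a cubic $V(u)=V_2u^2+V_3u^3$, with $0<3V_3\le V_2$, such that*
$$
F(u,v):=\Phi(R^2)-\Phi(\hat y^2)+V(u)-V(v)>0\quad\text{on }\mathcal D\setminus\{(0,0)\}. \tag{11}
$$
*In the interior of (5), the quadratic part of $F$ at the origin is positive definite.*

We prove this in Secs. III C and III D. To deduce the theorem, define
$$
L_t=\sum_i\pi_i\left[V(u^i_t)+\Phi\big((\hat y^i_t)^2\big)\right].
$$
Jensen's inequality and $\pi\mathbf A=\pi$ give
$$
\sum_i\pi_i\Phi\big((R^i_t)^2\big)\le\sum_j\pi_j\Phi\big((\hat y^j_t)^2\big),
$$
and therefore
$$
L_t-L_{t+1}\ge\sum_i\pi_iF(u^i_t,u^i_{t+1}). \tag{12}
$$

For $u\ge-17/8$ we have $V(u)\ge\frac7{24}V_2u^2$. In the invariant region (7), which contains a neighborhood of the fixed point, $L_t$ is thus positive definite and nonincreasing. This proves stability. The right side of (12) is also summable over time, so (11) and compactness force $u^i_t\to0$. This proves (i).

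In the interior of (5), $F$ is bounded below on $\mathcal D$ by a positive multiple of $u^2+v^2$. Hence $F\ge c_0[V(v)+\Phi(\hat y^2)]$ for some $c_0(\beta,\varepsilon)>0$. Equation (12) then gives $L_{t+1}\le L_t/(1+c_0)$ for $t\ge t_0$. Since $L_{t_0}$ is bounded independently of the network, (ii) follows.

### C. Construction of the storage function

Introduce the parameters
$$
\mu=\frac3{2\varepsilon}-1,\qquad h=2-\mu,\qquad\Lambda=\mu^2-1,\qquad\eta=6\beta-3.
$$
Then $3\gamma=2\mu-1$, and region (5) becomes $1\le\mu\le5/4$, $0\le\eta\le h$.

Write $u=m+3z$ and $v=m-3z$. Equation (9) reads
$$
R^2=1-2a-\gamma u^2,\qquad\hat y=1+b,\qquad\text{where } a=\mu m-hz,\quad b=m+\eta z.
$$
We will use the positive definite form $n=\gamma u^2+a^2$. Explicitly,
$$
3n=(\mu+1)\left[(3\mu-1)m^2+6(\mu-1)mz+3(\mu+1)z^2\right].
$$

Fix $\mu$. To each vector $\mathbf p=(s,r,\nu,\omega)$ associate the forms
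$$
q=\Lambda m^2+2\nu mz+(h^2-s)z^2,\qquad H=3n+q,
$$
$$
G=a(3\gamma u^2+a^2+3q)-2m^3-6rm^2z-6smz^2+\omega z(m^2+3z^2).
$$
With $k=4\mu^2+2\mu+7$, the last one expands to
$$
\begin{aligned}
G={}&(4\mu+2)\Lambda m^3+(6\mu^3+2\mu^2-14\mu+8-6r+\omega)m^2z\\
&+3\left[(\mu+4)\Lambda+(\mu+2)(h^2-s)\right]mz^2+\left[3\omega-h(k-3s)\right]z^3+6\nu amz .
\end{aligned}
$$

Call $\mathbf p$ *admissible* if, for all $(m,z)$,
$$
0\le q\le n,\qquad|G|\le\sqrt q\,H. \tag{13}
$$
Both $q$ and $G$ are affine in $\mathbf p$, and $\sqrt q\,(3n+q)$ is concave in $q$ on $[0,n]$. The admissible vectors therefore form a convex set.

We need an admissible vector with $s=\eta^2$ and $r=\eta-\eta^3/9$. We obtain it by combining three particular ones.

**First vector.** Let $\mathbf p_0=(0,0,\Lambda,14\mu-13)$. Put $\ell=m+z$ and $\kappa=5-4\mu\in[0,1]$. Then
$$
q=\Lambda\ell^2+\kappa z^2,\qquad n-q=m^2+\tfrac\gamma2(u^2+v^2),\qquad G=\Lambda\ell P_0+\kappa zS,
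$$
where
$$
\begin{aligned}
P_0&=(4\mu+2)\ell^2+4\ell z-8z^2,\\
S&=(2\mu+1)\ell^2+(4-\mu)\ell z-16z^2,\\
H&=(4\mu^2+2\mu-2)\ell^2-4(\mu+1)\ell z+(4\mu+13)z^2.
\end{aligned}
$$
The Cauchy–Schwarz inequality gives $G^2\le q(\Lambda P_0^2+\kappa S^2)$. Expanding both sides verifies the identity
$$
\begin{aligned}
H^2-\Lambda P_0^2-\kappa S^2={}&\kappa^2(\ell^2-11\ell z+33z^2)(7\ell^2-5\ell z+z^2)\\
&+9(1-\kappa)^2(\ell-4z)^2(2\ell^2-\ell z+2z^2)\\
&+\tfrac1{16}\kappa(1-\kappa)\left[3K+\kappa\ell^2(2\ell-5z)^2\right],
\end{aligned}
$$
with
$$
K=100(\ell^2-5\ell z+2z^2)^2+\ell^2(16\ell^2-164\ell z+477z^2)+z^2(100\ell^2-528\ell z+1328z^2).
$$
Every unsquared trinomial here has negative discriminant, so $\mathbf p_0$ is admissible. Since $\ell-4z=v$, the bound on $|G|$ is strict wherever $q>0$, except when $\mu=5/4$ and $v=0$.

**Second vector.** Let $\mathbf p_1=(h^2,r_1,0,hk/3-h^3)$, with $r_1=h-h^3/9$. For this vector and the next, $q\le n$ follows from
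$$
3(n-\Lambda m^2-h^2z^2)=(2\mu+2)m^2+6\Lambda mz+(18\mu-9)z^2\ge0.
$$
Here $q=\Lambda m^2$, $G=\Lambda mP_1$ and $H=(\mu+1)B$, where
$$
\begin{aligned}
P_1&=(4\mu+2)m^2+(5\mu+2)mz+3(\mu+4)z^2,\\
B&=(4\mu-2)m^2+6(\mu-1)mz+3(\mu+1)z^2
\end{aligned}
$$
are positive definite. With $\delta=\mu-1\in[0,1/4]$,
$$
4hB-P_1=(2+4\delta-16\delta^2)m^2-(7-19\delta+24\delta^2)mz+(9-15\delta-12\delta^2)z^2.
$$
The outer coefficients are at least $2$ and $9-18\delta$, and the middle one has modulus at most $7-13\delta$. Since $(7-13\delta)^2<8(9-18\delta)$, this form is positive definite.

Moreover $4h\sqrt\Lambda\le\mu+1$, because
$$
\mu+1-16h^2(\mu-1)=(1-4\delta)(2-7\delta+4\delta^2)\ge0.
$$
Hence $\sqrt\Lambda P_1<H$ away from the origin. The vector is admissible, and the bound on $|G|$ is strict wherever $q>0$.

**Third vector.** Put $c=(2\mu+1)/(2\mu-1)$ and $\mathbf p_2=(0,r_2,0,hk/3)$, where
$$
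6r_2=6r_1+h^3+\left[5\mu+2-6(\mu-1)c\right]\Lambda>6r_1.
$$
Then $q=\Lambda m^2+h^2z^2$ and $G=\Lambda mP_2+3(\mu+2)h^2mz^2$, with
$$
P_2=(4\mu+2)m^2+6(\mu-1)c\,mz+3(\mu+4)z^2.
$$
This form is positive definite, and $cB-P_2=3\kappa z^2/(2\mu-1)\ge0$. Consequently
$$
\Lambda P_2^2\le c^2\,\frac{\mu-1}{\mu+1}\,H^2\le\tfrac{49}{81}H^2,
$$
because the prefactor increases with $\mu$. We also have
$$
H=4m^2+13z^2+(4\mu^2+2\mu-6)(m^2+z^2)+6\Lambda mz\ge4m^2+13z^2,
$$
so $H^2\ge208m^2z^2$. By Cauchy–Schwarz,
$$
G^2\le q\left[\Lambda P_2^2+9(4-\mu^2)^2m^2z^2\right]\le\left(\tfrac{49}{81}+\tfrac{81}{208}\right)qH^2.
$$
The constant is less than one. This vector too is admissible, with a strict bound wherever $q>0$.

**Interpolation.** For $s=\eta^2$ and $r=\eta-\eta^3/9$, take the weights
$$
w_1=\frac s{h^2},\qquad w_2=\frac{r-w_1r_1}{r_2},\qquad w_0=1-w_1-w_2.
$$
On $0<\eta\le h$, $r$ increases and $r/\eta^2$ strictly decreases. Thus $w_1r_1\le r\le r_1<r_2$, and the weights are nonnegative. The vector $\mathbf p=\sum_jw_j\mathbf p_j$ is admissible and has the required $s$ and $r$, with $\nu\ge0$ and $\omega>0$.

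The bound on $|G|$ stays strict wherever $q>0$, unless $\mu=5/4$, $\eta=0$ and $v=0$. Indeed, if $\eta>0$, then $\mathbf p_1$ supplies strictness on the exceptional line of $\mathbf p_0$. In the interior of (5) we have $w_2>0$ and $\Lambda>0$, so $q$ is positive definite.

We now define
$$
V_2=\tfrac23(\nu+\mu h+\eta),\qquad V_3=\tfrac2{27}\left(\omega+\tfrac23\eta^3\right).
$$
Since $u^2-v^2=12mz$ and $u^3-v^3=18z(m^2+3z^2)$, these choices give
$$
\begin{aligned}
4q&=4a^2-4b^2+V_2(u^2-v^2),\\
G&=a(3\gamma u^2+a^2+3q)-2b^3+\tfrac34V_3(u^3-v^3).
\end{aligned} \tag{14}
$$

The coefficients satisfy
$$
\tfrac23\left(\tfrac{15}{16}+\eta\right)\le V_2\le\frac3{4\varepsilon^2},\qquad V_2-3V_3\ge\tfrac29r\ge0. \tag{15}
$$
The first bound uses $\mu h\ge15/16$. For the second, $q\ge0$ at $u=0$ gives $V_2\le\varepsilon^{-2}-4(1-\beta)^2$, and $1-\beta\ge1/(4\varepsilon)$. For the third, $\eta^3\le hs$ gives
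$$
V_2-3V_3\ge\tfrac29(r+J),\qquad J=3\nu+3\mu h+2r-\omega-\tfrac13hs.
$$
The quantity $J$ is affine in $\mathbf p$. It equals $10-8\mu\ge0$ at $\mathbf p_0$. At $\mathbf p_1$ and $\mathbf p_2$ it is at least
$$
2r_1-\tfrac13h(4\mu^2-7\mu+7)\ge\tfrac{16}9h-\tfrac32h>0.
$$

### D. Proof of the single-site inequality

Let $E=\Phi(R^2)+V(u)-V(v)$, so that $F=E-\Phi(\hat y^2)$. For any $\phi$, with $W=1-\phi$, the relation $R^2=1-2a-\gamma u^2$ implies
$$
\Phi(R^2)=\tfrac43(R-W)^2(2R+W)+4\phi(2a+\gamma u^2)-4\phi^2+\tfrac43\phi^3.
$$
Choose $\phi=a+\sqrt q$. Using (14), we obtain
$$
E-4b^2-\tfrac83b^3=\tfrac43\left(G+\sqrt q\,H\right)+\tfrac43(R-W)^2(2R+W). \tag{16}
$$
Whenever $R^2\ge0$, we have $a\le1/2$ and $(1-a)^2=R^2+n\ge q$, so $W\ge0$. Both terms on the right of (16) are then nonnegative.

**Case $\hat y\ge0$.** Here $\Phi(\hat y^2)=4b^2+\frac83b^3$, so the left side of (16) is $F$. By (14), its quadratic part is $4q$.

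Let $(u,v)\ne(0,0)$. If $q=0$, then $W^2-R^2=n>0$ and the second term is positive. If $q>0$, the first term is positive, except when $(\beta,\varepsilon)=(1/2,2/3)$ and $v=0$. In that case $V=u^2+u^3/3$ and $F=\Phi(1-u-u^2/2)$. This vanishes only at $u=0$ and at $u=-2$, which lies below $u_*=-11/6$.

**Case $\hat y<0$.** Since $\hat y\ge-9/8$ on $\mathcal D$,
$$
\Phi(\hat y^2)=\tfrac43-4\hat y^2+\tfrac83|\hat y|^3<\tfrac43.
$$
It suffices to show $E\ge4/3$. By (16), this already holds on the line $\hat y=0$.

Values $y\in[1,2]$ cannot occur in this case. For them, the sum of $y$ and its successor is at least $y+2-(1-\varepsilon)y^2-25\varepsilon/9$. This expression is concave and positive at both ends of the interval, which forces $\hat y>0$ because $\beta\ge1/2$. Two ranges of $y$ remain.

*(a) $|y|\le1$.* We move $(u,v)$ to the line $\hat y=0$ without increasing $E$.

While $R>1$, increase $v$ at fixed $u$. Along this path
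$$
\partial_vE=-\frac{4(R-1)}\varepsilon-V'(v),
$$
which is negative for $v\ge0$. For $v<0$, Eq. (9) and $R\le5/3$ give $R-1\ge3|v|/(8\varepsilon)$. Hence, by (15),
$$
\partial_vE\le\left(2V_2-\frac3{2\varepsilon^2}\right)|v|\le0.
$$
We stop on reaching $\hat y=0$ or $R=1$.

If $R\le1$ and $\hat y<0$, Eq. (9) gives $v\ge0$, and therefore $y<0$. Now increase $y$ at fixed $R$. Then $v$ and $V(v)$ increase. Meanwhile $V(u)$ does not increase, since $-2\le u\le-1$ and $3V_3\le V_2$. The path meets $\hat y=0$ before $y=0$. Thus $E\ge4/3$ at the starting point.

*(b) $y<-1$.* This requires $u_*<-2$, so $(1-\beta)(3+\beta)<3/2$ and $\beta>0.58$. It follows that $\eta>0.48$, $r>0.46$ and $u>-2.11$. By (15), $V_2>0.94$ and $V_2-3V_3>0.1$. Therefore
$$
V(u)=V_2u^2\left(1+\frac u3\right)+(V_2-3V_3)\frac{|u|^3}3>0.94\times1.32+\frac{0.8}3>1.5.
$$

Put $e=R^2-1$ and $e_0=\gamma(y^2-1)\in(0,0.12)$, so that $v=-\varepsilon(e+e_0)$. Equation (10) gives $\Phi(R^2)\ge e^2$ for $R\le1$, and $\Phi(R^2)\ge\frac{13}{16}e^2$ for $R\le5/3$.

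If $v\ge0$, then $\Phi(R^2)\ge v^2/\varepsilon^2\ge\frac43V_2v^2\ge V(v)$. If $v<0$, then
$$
\Phi(R^2)-V(v)\ge\tfrac{13}{16}e^2-\tfrac34(e+e_0)^2\ge-\tfrac{39}4e_0^2>-0.15.
$$
In both cases $E>1.35>4/3$.

This proves the Proposition, and with it parts (i) and (ii) of the theorem. ∎

## IV. Orbits beyond the frontiers

An explicit orbit appears when any of the three weights in (4) falls below $1/4$. Substitute $y^i_t=Y+\sigma^i_td$ into Eq. (2), with one of the following patterns.

| Pattern $\sigma^i_t$ | Network | Weight $g$ | Factor $\chi$ |
|---|---|---|---|
| $(-1)^t$ | any | $\beta\varepsilon$ | $1-4\varepsilon\beta(1-\beta)$ |
| $(-1)^{i+t}$ | even nearest-neighbor ring | $(1-\beta)\varepsilon$ | $1-4\varepsilon\beta(1-\beta)$ |
| $(-1)^i$ | even nearest-neighbor ring | $1-\varepsilon$ | $1$ |

The alternating part of the equation gives $1=2Y(1-2g)$, and the constant part gives $Y=2-Y^2-\chi d^2$. Hence
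$$
Y=\frac1{2-4g},\qquad d^2=\frac{(1-Y)(2+Y)}\chi. \tag{17}
$$
For $g<1/4$ we have $1/2\le Y<1$ and $\chi>0$, so we may take $d>0$. The orbit lies in $[-2,2]$, because Eq. (2) forces $Y+d\le2$, and then $Y-d\ge2Y-2$. The last two patterns never synchronize, which proves the first assertion of (iii).

For the second assertion, set $\zeta=-1$ in Eq. (3). The polynomial equals $3-4\varepsilon$ at $\lambda=1$ and $4(1-\beta)\varepsilon-1$ at $\lambda=-1$. If either value is negative, a root lies outside the unit circle. This persists for $\zeta$ near $-1$, and odd rings have such an eigenvalue when $N$ and $\alpha$ are large. ∎

The first pattern is the synchronized period-2 orbit, which Ref. [3] located numerically. Equation (17) makes its stability explicit as well. Put $\theta=1-2\beta$. For a real eigenvalue $\zeta$ of $\mathbf A$, the product of the two one-step Jacobians has trace and determinant
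$$
T=4\left[1-\varepsilon+\varepsilon(1-\beta)\zeta\right]^2Y^2-4\left[1-\varepsilon+\varepsilon(1-\beta)\theta\zeta\right]^2d^2-4\beta\varepsilon\zeta Y,
$$
$$
\Delta=4\beta^2\varepsilon^2\zeta^2(Y^2-\theta^2d^2).
$$
On a symmetric network, all multipliers of this orbit lie inside the unit circle exactly when $|T|<1+\Delta<2$ for every $\zeta$.

## V. Other coupling schemes

The Proposition makes no reference to the network, so convergence in region (5) extends to other schemes. In both cases below we take all initial values in $(0,1)$, which keeps every coordinate positive.

(i) *Heterogeneous delays.* Replace $\hat x^j_t$ in Eq. (1) by $\hat x^j_{t-\tau_{ij}}$, with arbitrary fixed integers $\tau_{ij}\ge0$. The argument for (7) applies with $\xi_t$ taken over the last $2+\max\tau_{ij}$ times. The function
$$
L_t=\sum_i\pi_iV(u^i_t)+\sum_{i,j}\pi_iA_{ij}\sum_{l=0}^{\tau_{ij}}\Phi\big((\hat y^j_{t-l})^2\big)
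$$
again satisfies (12), because the inner sum telescopes. Every site therefore converges to $3/4$.

(ii) *Switching links.* Let $\mathbf A$ change arbitrarily at each step among doubly stochastic matrices. Equations (8) and (12) hold with $\pi_i=1/N$. Convergence follows, and the bound (6) holds in the interior of (5) with the same constants.

## VI. Final remarks

For $\beta\ge1/2$ and $\varepsilon\ge2/3$, we have determined exactly when all networks synchronize globally at the fixed point. In region (5) no periodic, quasiperiodic or chaotic attractor competes with it, for any size or interaction range. The short-range synchronization seen in the simulations of Ref. [3] is thus proved in this region.

The frontiers $\varepsilon=3/4$ and $(1-\beta)\varepsilon=1/4$ are sharp. The other two sides of (5), $\beta=1/2$ and $\varepsilon=2/3$, come from our construction. We have not settled whether global synchronization holds in the rest of the linear region (4).
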